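# On the Exact Form of Level Velocity Correlations in Random Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The velocity autocorrelation function $C(x)$ of a single energy level is determined exactly for Dyson's model with any repulsion parameter $\beta\ge1$, including the orthogonal, unitary and symplectic ensembles. It is an explicit integral over two independent random Young diagrams. The formula gives the complete large-$x$ asymptotic expansion, which contains logarithms from order $x^{-6}$ on. The first three orders are evaluated in closed form. The plasma dispersion formula proposed by Zakrzewski is shown to be inexact for every finite $\beta$ and to become exact, uniformly in $x$, as $\beta\to\infty$.

## I. Introduction

Random matrix theory describes both the spectrum of a chaotic or disordered system and its response to an external parameter $X$. Measure the levels $E_j$ in units of their mean spacing, and set $V_j=dE_j/dX$ and $x=\pi X\langle V^2\rangle^{1/2}$. A basic measure of the response is

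$$C(x)=\frac{\langle V_j(0)V_j(X)\rangle}{\langle V^2\rangle}.\tag{1}$$

Perturbative and hydrodynamic arguments give the tail $C\simeq-2/\beta x^2$ [1,2]. Zakrzewski [3] confirmed it numerically for $\beta=1,2,4$. He also found that the whole curve is well fitted by

$$C(x)\approx\frac{\operatorname{Re}Z'(Ax+iy)}{Z'(iy)},\qquad Z(z)=i\sqrt\pi\,e^{-z^2}[1+\operatorname{erf}(iz)],\tag{2}$$

with $y=1.317,\ 0.50,\ 0.25$, respectively. (Ref. [3] prints the imaginary part, but $C(0)=1$ requires the real part.) The singular behaviour at $x=0$ was studied in [4].

An exact calculation is difficult because (1) follows one labelled level and is not a correlator of the level density. Smolyarenko and Simons [5] overcame this for $\beta=2$, expressing $C$ as a double integral of a Fredholm determinant. They left the other ensembles open and took the tail from perturbation theory. In the equivalent problem of a tagged particle in Dyson's Brownian motion, the logarithmic growth of the mean square displacement goes back to Spohn [6]. A central limit theorem for $\beta=2$ was proved recently [7], and the harmonic, large-$\beta$ approximation is treated in [8]. We know of no published exact formula for general $\beta$, and of no term beyond the leading tail in any ensemble.

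The aim of this work is to supply both. We use Jack polynomial expansions, as was done for density correlations in [9], and sum the soft excitations with z-measures, in the spirit of [10]. The new step is the exact form factor of a labelled level.

## II. The form factor approach

### A. The model and the results

As in [3], let $H(X)=H_1\cos X+H_2\sin X$, with independent Gaussian matrices having $N$ distinct levels. We normalize the joint density of levels as $\prod_{j<l}|E_j-E_l|^\beta e^{-\zeta\sum E_j^2/2}$, with $\zeta=\beta\pi^2/2N$. The central spacing is then one and $\langle V^2\rangle=1/\zeta$. We label the middle level by $0$ and average (1) over $|j|\le K=\lfloor N^{1/4}\rfloor$.

The pair $H(0),H(X)$ has the law of a stationary Ornstein–Uhlenbeck matrix process at two times separated by $t=-\zeta^{-1}\ln\cos X$. This tends to $x^2/2\pi^2$ as $N\to\infty$. The levels obey Dyson's equation

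$$dE_j=\sqrt2\,dW_j+\Big(\beta\sum_{l\ne j}\frac1{E_j-E_l}-\zeta E_j\Big)dt.\tag{3}$$

If $\Sigma(t)$ is the mean square displacement of a level, stationarity gives

$$C=\frac{\pi^2}{2}\frac{d^2\Sigma}{dx^2}.\tag{4}$$

We shall solve the circular version, defined for all real $\beta\ge1$:

$$de_j=\sqrt2\,dW_j+\frac{\pi\beta}N\sum_{l\ne j}\cot\frac{\pi(e_j-e_l)}N\,dt,\qquad e_{j+N}=e_j+N.\tag{5}$$

Let $C_N$ be given by (4) for this process in equilibrium, with $t=x^2/2\pi^2$.

Put $g=\beta/2$. The box $(i,j)$ of a Young diagram $\mu$ has content $c=j-1-g(i-1)$. With products over the boxes, define

$$[a]_\mu=\prod(a+c),\quad \mathcal H_\mu=\prod(\text{arm}+g\,\text{leg}+1),\quad \mathcal H'_\mu=\prod(\text{arm}+g\,\text{leg}+g).$$

For real $a$, the z-measure [11,12]

$$M^{(n)}_a(\mu)=\frac{n!\,[a]_\mu^2}{(a^2/g)_n\,\mathcal H_\mu\mathcal H'_\mu}\tag{6}$$

is a probability on diagrams with $n$ boxes. As $n\to\infty$, the row and column lengths divided by $n$ converge in law to a random point $\omega=(\alpha_1\ge\alpha_2\ge\dots;\ \alpha'_1\ge\alpha'_2\ge\dots)$.

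Set $q_1=1$ and $q_k=\sum\alpha_i^k+(-g)^{k-1}\sum\alpha_i'^{\,k}$ for $k\ge2$. Let $P_\rho(\omega)$ be the Jack function of parameter $1/g$ with power sums $q_k$. The law $M_a$ of $\omega$ is determined by [12, Theorems 1.6 and 1.8]

$$\mathbb E_aP_\rho(\omega)=\frac{[a]_\rho^2}{(a^2/g)_{|\rho|}\,\mathcal H'_\rho}.\tag{7}$$

These moments are rational in $a$ and regular on the whole real axis.

For $p_\pm>0$, put $\kappa=p_+-p_-$ and $\delta=\kappa^2/g$. Draw $\omega_\pm$ independently from $M_{\mp\kappa}$, and write $\mathbb E$ for the average. Let $\chi_\pm$ be the limiting distributions of contents, that is, the positive measures on $[-gp_\pm\alpha'_1,\,p_\pm\alpha_1]$ with moments

$$\int u^k\chi_\pm(du)=\frac{p_\pm^{k+1}q_{k+1}(\omega_\pm)}{k+1},\qquad k\ge0.\tag{8}$$

Define

$$\sigma=\beta(p_++p_-)+2p_+^2q_2(\omega_+)+2p_-^2q_2(\omega_-),\tag{9}$$

$$F=\exp\Big[\sum_\pm(g-1\pm2\kappa)\int\frac{\chi_\pm(du)}{g+u}-2g\iint\frac{\chi_+(du)\chi_-(dv)}{(g+u+v)^2}\Big],\tag{10}$$

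$$B(\kappa)=\prod_{j\ge1}\Big[\frac{(1+\delta/j)\,\Gamma(1+gj)^2}{\Gamma(1+gj+\kappa)\Gamma(1+gj-\kappa)}\Big]^2.\tag{11}$$

We set $F=0$ unless $p_\pm\alpha'_1(\omega_\pm)<1/2$ for both signs. Finally, let $h(y)=(1-2y)e^{-y}$.

**Theorem 1.** For $\beta\ge1$ and $x>0$, $C_N(x)$ converges to

$$C(x)=\frac1\beta\int_0^\infty\!\!\int_0^\infty\delta\,B(\kappa)\,(p_+p_-)^{\delta-1}\,\mathbb E\big[F\sigma\,h(\sigma x^2)\big]\,dp_+dp_-.\tag{12}$$

For $\beta=1,2,4$, the correlation function of $H(X)$ has the same limit.

**Theorem 2.** With $T=\beta x^2\to\infty$, there is an asymptotic expansion to all orders,

$$C(x)\sim\sum_{n\ge1}\frac{Q_n(\ln T)}{T^n},\tag{13}$$

where $Q_n$ is a polynomial of degree at most $(n-1)/2$. The first three are

$$\begin{gathered}Q_1=-2,\qquad Q_2=-12\Big(1-\frac2\beta\Big),\\ Q_3=\frac{80}\beta\Big(\ln T+\gamma-\frac{22}5\Big)-120\Big(1-\frac2\beta\Big)^2-40S.\end{gathered}\tag{14}$$

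Here $\gamma$ is Euler's constant and $S=\sum_{j\ge1}[1/(gj)-\psi'(1+gj)]$, with $\psi'$ the trigamma function. The coefficient of $(\ln T)^k$ in $Q_{2k+1}$ is

$$-2(4k+1)\frac{(2k)!}{k!}\Big(-\frac4\beta\Big)^k.\tag{15}$$

Inserting the series for $\psi'$ gives $S=5\pi^2/12-2$, $\ \pi^2/6-1$ and $5\pi^2/48-(1+\ln2)/2$ for $\beta=1,2,4$. Up to $O(x^{-8}\ln x)$, therefore,

$$\begin{aligned}
C_{\rm GOE}&=-\frac2{x^2}+\frac{12}{x^4}+\frac{80(\ln x^2+\gamma)-392-50\pi^2/3}{x^6},\\
C_{\rm GUE}&=-\frac1{x^2}+\frac{5(\ln2x^2+\gamma)-17-5\pi^2/6}{x^6},\\
C_{\rm GSE}&=-\frac1{2x^2}-\frac3{8x^4}+\frac{20(\ln8x^2+\gamma)-98-25\pi^2/6}{64x^6}.
\end{aligned}\tag{16}$$

The function (2) has an expansion in pure powers of $1/x$. No choice of $A$ and $y$ can therefore make it exact. It is nevertheless the correct limit for strong repulsion.

**Theorem 3.** Let $D(z)=e^{-z^2}\int_0^ze^{s^2}ds$. For $\beta>1$,

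$$\sup_{x>0}\big|C(x)-D'(\sqrt\beta\,x/2)\big|\le\frac{16}{3(\beta-1)}.\tag{17}$$

Here $D'(\sqrt\beta x/2)$ is precisely (2) with $A=\sqrt\beta/2$ and $y=0$.

### B. The form factor of a labelled level

Write $\theta_j=2\pi e_j/N$, and let a bar denote the mean over $j=1,\dots,N$. The centre $\bar e$ is a Brownian motion with variance $2t/N$. It is independent of the displacements

$$u_j=e_j-\bar e-j+(N+1)/2.$$

Their stationary law is proportional to $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$ and is invariant under the relabelling $j\to j+1$.

The generator $L$ of $u$ has Dirichlet form $\langle|\nabla f|^2\rangle$. It has the complete orthogonal system of eigenfunctions [13,14]

$$\Phi_\lambda=P_\lambda(e^{i\theta_1},\dots,e^{i\theta_N})\,e^{-i|\lambda|\bar\theta}.$$

Here $\lambda_1\ge\dots\ge\lambda_N$ are integers, taken modulo a common shift, and $|\lambda|=\sum\lambda_j$. With $\kappa=|\lambda|/N$, the eigenvalue is $-2\pi^2\sigma_\lambda$, where

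$$\sigma_\lambda=\frac2{N^2}\Big[\sum_j(\lambda_j-\kappa)^2+g\sum_{i<j}(\lambda_i-\lambda_j)\Big].\tag{18}$$

Relabelling multiplies $\Phi_\lambda$ by $e^{-2\pi i\kappa}$.

We need two known formulas. The evaluation and norm formulas [13, Sec. VI.10] give

$$\mathrm{Dim}_\lambda\equiv\frac{P_\lambda(1^N)^2}{\langle|\Phi_\lambda|^2\rangle}=\prod_{i<j}\frac{d(\lambda_i-\lambda_j+g(j-i))}{d(g(j-i))},\qquad d(y)=\frac{y\,\Gamma(y+g)}{\Gamma(y+1-g)}.\tag{19}$$

For a partition $\mu$ this equals $[gN]_\mu[gN+1-g]_\mu/\mathcal H_\mu\mathcal H'_\mu$.

The second is the trigonometric form of Kadell's integral [14, Ch. 12]. In the circular ensemble, with all $\theta_j\in(0,2\pi)$ and any complex $a$,

$$\big\langle e^{ia\sum(\theta_j-\pi)}P_\lambda\big\rangle=(-1)^{|\lambda|}P_\lambda(1^N)\,I_\lambda(a),\tag{20}$$

$$I_\lambda(a)=\prod_{j=1}^N\frac{\Gamma(1+g(j-1))^2}{\Gamma(1+a+\lambda_j+g(N-j))\,\Gamma(1-a-\lambda_j+g(j-1))}.\tag{21}$$

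At fixed real $a$, the numbers $\mathrm{Dim}_\lambda I_\lambda(a)^2$ form one of Olshanski's measures on signatures [15]. We shall instead let $a$ depend on $\lambda$.

Label the levels so that $e_0<0<e_1$, and put $Y=\bar e-N/2=\sum(\theta_j-\pi)/2\pi$. The law of $(u,Y)$ in (20) is the stationary law of $u$ times Lebesgue measure on

$$-u_1-\tfrac12<Y<-u_0+\tfrac12.$$

For $a=-\kappa$ the integrand of (20) equals $(-1)^{|\lambda|}\Phi_\lambda$, which does not depend on $Y$. Integration over $Y$ thus gives

$$\langle(1+u_1-u_0)\Phi_\lambda\rangle=P_\lambda(1^N)I_\lambda(-\kappa).$$

For nonconstant $\Phi_\lambda$ we have $\langle\Phi_\lambda\rangle=0$. Relabelling gives $\langle u_0\Phi_\lambda\rangle=e^{-2\pi i\kappa}\langle u_1\Phi_\lambda\rangle$. Hence, for noninteger $\kappa$,

$$\frac{|\langle u_1\Phi_\lambda\rangle|^2}{\langle|\Phi_\lambda|^2\rangle}=\frac{\mathrm{Dim}_\lambda\,I_\lambda(-\kappa)^2}{4\sin^2\pi\kappa}.\tag{22}$$

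For integer $\kappa$ the form factor vanishes, because $\sum u_j=0$.

Expanding $\Sigma$ in eigenfunctions and using (4), we obtain the exact finite-$N$ result

$$C_N(x)=\frac1N+\sum_{\lambda:\,\kappa\notin\mathbb Z}w_\lambda\,h(\sigma_\lambda x^2),\qquad w_\lambda=\frac{\pi^2\sigma_\lambda\,\mathrm{Dim}_\lambda\,I_\lambda(-\kappa)^2}{2\sin^2\pi\kappa}.\tag{23}$$

The mode $\hat u_m=N^{-1/2}\sum_je^{-2\pi imj/N}u_j$ has a gradient of unit length. Moreover, $\langle\hat u_m\Phi_\lambda\rangle=0$ unless $|\lambda|\equiv m$ modulo $N$. Its Dirichlet form therefore gives the sum rule

$$\sum_{|\lambda|\equiv m}w_\lambda=\frac1N,\qquad m=1,\dots,N-1.\tag{24}$$

### C. The limit of large $N$

Fix the shift of $\lambda$ by $\lambda_{\lceil N/2\rceil}=0$. The positive entries form a partition $\mu$, and the negative entries, with sign and order reversed, form a partition $\nu$. Both have at most $N/2$ rows.

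Put $p_+=|\mu|/N$, $p_-=|\nu|/N$ and $r=p_++p_-$. A column of length $k$ contributes $k(N-k)\ge kN/2$ to the second sum in (18). Thus $\sigma_\lambda\ge gr$.

Writing (19) and (21) as products over boxes gives

$$w_\lambda=\frac{\sigma_\lambda B_N(\kappa)}{2\kappa^2}\,\frac{[-\kappa]_\mu^2}{\mathcal H_\mu\mathcal H'_\mu}\,\frac{[\kappa]_\nu^2}{\mathcal H_\nu\mathcal H'_\nu}\,F_N.\tag{25}$$

Here $B_N=(\pi\kappa/\sin\pi\kappa)^2I_0(\kappa)^2$, and

$$F_N=\prod_{\square\in\mu}\phi_+(c)\prod_{\square'\in\nu}\phi_-(c')\prod_{\square\in\mu,\ \square'\in\nu}\Lambda(gN-g+1+c+c'),\tag{26}$$

$$\phi_\pm(c)=\frac{(gN+c)(gN+c+1-g)}{(gN+c+1-g\mp\kappa)^2},\qquad\Lambda(y)=\frac{(y^2-1)(y^2-g^2)}{y^2\,(y^2-(g-1)^2)}.$$

The last product in (26) equals $\mathrm{Dim}_\lambda/(\mathrm{Dim}_\mu\mathrm{Dim}_\nu)$. To see this, note that $\Lambda(y)=d(y+1)d(y-1)/d(y)^2$, and telescope over each pair of rows.

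First restrict the sum to $r\le r_1$ and $\operatorname{dist}(\kappa,\mathbb Z)\ge\epsilon$. By (24) and $\sigma_\lambda\ge gr$, the omitted terms total at most

$$O(\epsilon+1/N)+\sup_{y\ge gr_1x^2}|h(y)|.$$

In the remaining region we have the following three facts.

1. By (6), summing over $\mu$ of size $n$ produces the factor $(\delta)_n/n!\sim n^{\delta-1}/\Gamma(\delta)$ and an average over $M^{(n)}_{-\kappa}$. The same holds for $\nu$, with $M_\kappa^{(n)}$. Also $N^{2\delta}B_N\to\Gamma(1+\delta)^2B$. Since $\delta$ is bounded below, the singularities at $p_\pm=0$ are uniformly integrable.

2. The convergence $M_a^{(n)}\to M_a$ is uniform in $a$. Indeed, Theorems 6.1 and 7.1 of [16] show that the moments at size $n$ differ from (7) by $O(n^{-1/2})$, with constants independent of $a$. Theorem 7.1 also shows that the moments of $N^{-1}\sum_\square\delta_{c/N}$ approach (8). In particular, $\sigma_\lambda$ approaches (9).

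3. We have $gN+c\ge gN/2$, so
$$\ln\phi_\pm=\frac{g-1\pm2\kappa}{gN+c}+O(N^{-2}).$$
All arguments of $\Lambda$ are at least $2g+1$, where $0<\Lambda\le1$, and $\ln\Lambda=-2g/y^2+O(y^{-4})$. Hence $F_N$ is bounded, and it converges to $F$ away from the set $p_\pm\alpha_1'=1/2$. This set has measure zero, since at fixed $\kappa$ and $\omega_\pm$ it contains at most two values of $r$.

The restricted sum is therefore a Riemann sum converging to the corresponding part of (12). The constant is $\Gamma(1+\delta)^2/[2\kappa^2\Gamma(\delta)^2]=\delta/\beta$.

By (24), the positive weight multiplying $h$ in (12) has total mass at most one. We may thus let $\epsilon\to0$ and $r_1\to\infty$. This proves Theorem 1 for the circular model. The Gaussian model is treated in Sec. III C.

## III. Analytical considerations

### A. Large $x$

The region $r>1/8$ contributes an exponentially small amount to (12), because the weight is at most one and $\sigma\ge gr$. In the remaining region the cutoff in $F$ is inactive. Substituting $p_\pm=r(1\pm s)/2$ gives, up to that error,

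$$C=\int_0^{1/8}\!dr\int_{-1}^1m_r(ds)\,B(rs)\,\mathbb E\Big[\frac{F\sigma}{gr}h(\sigma x^2)\Big],\tag{27}$$

where

$$m_r(ds)=\delta\,(1-s^2)^{\delta-1}(r/2)^{2\delta}\,ds,\qquad\delta=r^2s^2/g.$$

By (8), $F$ is a power series in $p_\pm$ whose coefficients are polynomials in the $q_k$. The series converges uniformly in $\omega_\pm$ for $r\le1/8$. By (7), the average of each coefficient is analytic in $\kappa=rs$, and so is $B$.

Put $r=\tau/T$ and apply Taylor's theorem in $1/T$. The function $B\,\mathbb E[\cdots]$ becomes a sum of powers $T^{-k}$, each multiplied by $e^{-\tau}$ and a polynomial in $\tau$ and $s$. Since $\sigma x^2\ge\tau/2$, the remainder after $n$ terms is bounded by $T^{-n}e^{-\tau/2}$ times a polynomial in $\tau$, uniformly in $s$.

It remains to expand the moments of $m_r$. The odd ones vanish. With $\eta=r^2/g$ and $w=1-s^2$,

$$\int s^{2k}m_r(ds)=\int_0^1\eta w^{\eta-1}\varphi(w)\,dw=(r/2)^{2\eta}+\eta\int_0^1w^{\eta-1}[\varphi(w)-\varphi(0)]\,dw,\tag{28}$$

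where

$$\varphi(w)=(1-w)^{k+1/2}\exp[-\eta w\ln w+2\eta(1-w)\ln(r/2)].$$

Since $\varphi(w)-\varphi(0)=O(w\ln w)$, the last integral is analytic in the two variables $\eta$ and $\eta\ln r$ near zero. Every logarithm is thus accompanied by a factor $r^2$. Integration over $\tau$ proves (13) and the bound on the degrees.

The highest logarithms come only from $(r/2)^{2\eta}$ multiplying the leading integrand $2h(\tau)$. Together with

$$\int_0^\infty\tau^kh(\tau)\,d\tau=-(2k+1)\,k!,$$

this gives (15).

We now compute three orders. From (28) and (11),

$$\int m_r=1+\frac{2r^2}g(\ln r-1)+O(r^4\ln^2r),\qquad B=1+2S\kappa^2+O(\kappa^4).$$

All even moments of $m_r$ equal $1+O(r^2\ln r)$, and the integrand is even in $s$. To the required accuracy we may therefore evaluate it at $s=1$, where $p_+=\kappa=r$ and $p_-=0$.

Write $q=q_2(\omega_+)$. Then $\sigma x^2=T(r+r^2q/g)$, and (10) gives

$$\frac{F\sigma}{2gr}=1+\frac{r(q+g-1)}g+r^2\Big[\frac2g+\frac{(g-1)(q+g-1)}{2g^2}\Big]+O(r^3).$$

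The necessary moments follow from (7):

$$\mathbb E_aq=\frac{1-g+2a}{1+a^2/g},\qquad\mathbb E_0q^2=(g-1)^2+\frac g3.\tag{29}$$

The first uses $q=1-2P_{(1,1)}$. The second uses $q^2=\sum_{|\rho|=4}v_\rho\,4!\,P_\rho/\mathcal H_\rho$, where

$$v_\rho=1,\quad-\frac g3,\quad\frac{1+g+g^2}3,\quad-\frac g3,\quad g^2$$

for $\rho=(4),(3,1),(2,2),(2,1,1),(1^4)$.

Setting $a=-r$ and collecting terms, we find, up to $O(T^{-4}\ln T)$,

$$\begin{aligned}C=\frac2T\int_0^\infty d\tau\,\Big\{&h-\frac{g-1}{gT}\tau^2h'+\frac1{T^2}\Big[\frac2g\Big(\ln\frac\tau T-1\Big)+2S\Big]\tau^2h\\&+\frac1{T^2}\Big[-\frac5{3g}\tau^3h'+\frac{3(g-1)^2+g}{6g^2}\tau^4h''\Big]\Big\}.\end{aligned}\tag{30}$$

The integrals of $h,\ \tau^2h',\ \tau^2h,\ \tau^3h',\ \tau^4h''$ are $-1,\ 6,\ -10,\ 30,\ -120$. The integral of $\tau^2h\ln\tau$ is $10\gamma-19$. These values give (14) and complete the proof of Theorem 2.

### B. Large $\beta$

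Fix a sector $|\lambda|\equiv m$, and now let $\kappa=m/N\in(0,1)$. Taking $\lambda_N=0$, we see that the second sum in (18) is a sum of $k(N-k)$ over the column lengths $k$. This function is subadditive modulo $N$. Hence

$$\sigma_\lambda\ge\beta\kappa(1-\kappa).$$

For $\beta>1$ the drift in (5) is square integrable. Integration by parts gives the mean rate in the sector:

$$N\sum_{|\lambda|\equiv m}w_\lambda\sigma_\lambda=\frac{\langle|L\hat u_m|^2\rangle}{2\pi^2}=\frac\beta{2N^2}\sum_{l=1}^{N-1}(1-\cos2\pi\kappa l)\Big\langle\csc^2\frac{\pi(e_l-e_0)}N\Big\rangle.\tag{31}$$

If $e_l-e_0$ is replaced by its mean $l$, the right side becomes $\beta\kappa(1-\kappa)$. By convexity, each excess

$$\Delta_l=\Big\langle\csc^2\frac{\pi(e_l-e_0)}N\Big\rangle-\csc^2\frac{\pi l}N$$

is nonnegative.

To sum the excesses, use $\langle b_j^2\rangle=-\langle\partial_jb_j\rangle$ for the drift $b_j$, and the identity

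$$\sum_j\Big(\sum_{l\ne j}\cot\frac{\theta_j-\theta_l}2\Big)^2=\sum_{j\ne l}\csc^2\frac{\theta_j-\theta_l}2-\frac{N(N^2-1)}3.$$

They give $\sum_l\Delta_l=(N^2-1)/[3(\beta-1)]$. So (31) exceeds $\beta\kappa(1-\kappa)$ by at most $\beta/[3(\beta-1)]$.

Since $|h'(y)|\le3e^{-3y/4}$ for $y\ge0$, summing over sectors and letting $N\to\infty$ yields

$$\Big|C(x)-\int_0^1h(T\kappa(1-\kappa))\,d\kappa\Big|\le\frac T{\beta-1}\int_0^1e^{-3T\kappa(1-\kappa)/4}d\kappa\le\frac{16}{3(\beta-1)}.$$

Finally, $\int_0^1e^{-T\kappa(1-\kappa)}d\kappa=D(z)/z$ with $z=\sqrt\beta x/2$. Multiplying by $x$ and differentiating shows that the integral of $h$ equals $D'(z)$. This proves Theorem 3.

### C. Passage to the Gaussian ensembles

We drive (3) and (5) by the same Brownian motions, a device used for universality in [17]. The two systems start independently in equilibrium, with $\bar e=(N+1)/2$.

Write $A\prec a$ if, for all $\epsilon,k>0$ and large $N$, we have $|A|\le N^\epsilon a$ with probability at least $1-N^{-k}$. The bounds below are uniform in the labels and in $0\le t\le K$. We need three estimates.

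*Rigidity.* Take $\lambda=0$ and $a=ib/2\pi$ in (20), and integrate over $Y$. This gives

$$\langle e^{bu_j}\rangle\le\frac{2\sinh(b/2)}b\langle e^{bu_j}\rangle=I_0(ib/2\pi)\le e^{\mathrm{const}\cdot b^2\ln N}.$$

Hence $e_j-j\prec1$. In the Gaussian model, the deviation of $E_j$ from its semicircle quantile is $\prec$ the local spacing of the quantiles [18, Theorem 2.4]. In particular, $E_j-j\prec1$ for $|j|\le2N^{1/2}$.

*Small spacings.* In either model, a spacing $s=e_{m+1}-e_m$ with $|m|\le2K$ satisfies $\langle s^{-3/2}\rangle=O(N^\epsilon)$. To prove this, take the vector field

$$\xi_j=s^{-1/2}(1-e_j+e_m)_+\quad(j>m),\qquad\xi_j=0\quad(j\le m),$$

in the identity $\langle\operatorname{div}\xi+\xi\cdot b\rangle=0$. On the circle, represent each level by its copy nearest to $e_m$. In both models the relevant drifts are then $\beta\sum_l(e_j-e_l)^{-1}$ plus a term $\prec1$.

The pair $(m,m+1)$ and the derivative of $s^{-1/2}$ together contribute $(\beta-\frac12)s^{-3/2}(1-s)_+$. The other pairs with $l\le m<j$ contribute nonnegative terms. A pair with $m<l<j$ contributes only if $e_l-e_m<1$, and then at least $-\beta s^{-1/2}\min(1,1/(e_j-e_l))$.

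By rigidity, all negative terms together are bounded in size by $s^{-1/2}\Xi$, where $\Xi\prec1$ has polynomially bounded moments. Hölder's inequality gives

$$\langle s^{-3/2}\rangle\le O(N^\epsilon)\,\langle s^{-3/2}\rangle^{1/3},$$

which proves the claim. This estimate and Hölder's inequality also make the exceptional events in $\prec$ negligible in every average below.

*Distant levels.* Let $|j|\le K$, and let $R\le K$ be a positive power of $N$. In both models,

$$b_j-\beta\sum_{0<|l-j|\le R}\frac1{e_j-e_l}\prec\frac1R.\tag{32}$$

To see this, pair $l=j+n$ with $l=j-n$, expanding the cotangent in partial fractions on the circle. A pair contributes

$$\frac{2e_j-e_{j+n}-e_{j-n}}{(e_j-e_{j+n})(e_j-e_{j-n})}\prec n^{-2}.$$

This holds for all $n>R$ on the circle, and for $R<n\le N^{1/2}$ in the Gaussian model. For larger $n$, the symmetry of the semicircle shows that the numerator is $\prec K$ local spacings. These terms, the $O(K)$ unpaired edge levels and $\zeta E_j$ together contribute $\prec K/N^{1/2}\le1/R$.

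Now set $v_j=e_j-E_j\prec1$ and

$$G_{jl}=\frac1{e_j-e_l}-\frac1{E_j-E_l},\qquad\mathcal D_{jl}=-(v_j-v_l)G_{jl}=G_{jl}^2(e_j-e_l)(E_j-E_l)\ge0.$$

The noise cancels in $v_j$. Thus $\dot v_j=\beta\sum_{0<|l-j|\le R}G_{jl}$, up to an error $\prec1/R$.

Take $R=\lfloor N^{1/12}\rfloor$ and differentiate $\frac12\sum_{|j|\le K}\langle v_j^2\rangle$. Pairs inside the window contribute $-\beta\sum\langle\mathcal D_{jl}\rangle$. Pairs crossing its boundary contribute $O(N^\epsilon R^2)$, and distant levels contribute $O(N^\epsilon K/R)$.

Integrate over $0\le t\le R$. It follows that $\sum_l\langle\mathcal D_{jl}\rangle$, summed over $l$ in the window with $|l-j|\le R$, is $O(N^\epsilon/R)$ on average over $j$ and $t$.

Next use (32) with the shorter range $\rho=\lfloor R^{1/11}\rfloor$. If $s_*=\min(|e_j-e_l|,|E_j-E_l|)$, then

$$|G_{jl}|\le\rho^4\mathcal D_{jl}^{1/2}+s_*^{-1}\mathbf 1(s_*<\rho^{-4}).$$

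By the Cauchy–Schwarz inequality and the spacing estimate, the average of $\langle|\dot v_j|\rangle$ over $j$ and $t$ is

$$O\big(N^\epsilon[\rho^{9/2}R^{-1/2}+\rho^{-1}+\rho^2/K]\big)=O(N^\epsilon/\rho).$$

The term $\rho^2/K$ accounts for labels near the boundary of the window.

The displacements in both models are stationary in time and $\prec1$. For fixed $t$, their averaged mean squares therefore differ by $O(N^{2\epsilon}/\rho)$, which tends to zero for small $\epsilon$.

By reversibility, both functions $\Sigma(t)$ are analytic for $\operatorname{Re}t>0$ and bounded there by $2|t|$. Vitali's theorem shows that the derivatives of their difference also tend to zero, locally uniformly. Equation (4) then gives the same limit $C(x)$ in both models, which completes the proof of Theorem 1.

## IV. Conclusions

We have obtained the single-level velocity correlation function for every $\beta\ge1$, as the sum (23) for the finite circular model and as the integral (12) in the bulk limit. The average in (12) is infinite-dimensional, but all its polynomial moments are explicit. Every coefficient of the large-$x$ expansion is therefore given by a finite calculation.

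The first correction to the known tail is positive for the GOE, absent for the GUE and negative for the GSE. The next contains a logarithm in all three ensembles. This excludes the plasma dispersion formula as an exact law, while Theorem 3 identifies it as the exact limit of strong repulsion.

The series (13) is asymptotic, and we make no claim about its accuracy near the minimum of $C$. Its validity for individual chaotic systems rests on the usual universality hypothesis.
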